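# A factor 3 approximation for $\ell_\infty$-fitting of Robinson dissimilarities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chepoi and Seston gave a factor 16 approximation, running in time $O(n^6\log n)$, for finding a Robinsonian dissimilarity closest to a given dissimilarity in the $\ell_\infty$ norm. We give a deterministic factor 3 approximation running in time $O(n^5\log n)$. It also handles arbitrary precedence constraints. No factor below 2 is possible unless P = NP. When the closest pairs form a connected graph, we obtain factor 2, which is optimal for that class.

## 1. Introduction

A *dissimilarity* on a set $X$ of $n\ge2$ elements is a symmetric function $d:X^2\to\mathbb R_{\ge0}$ that vanishes on the diagonal. We call its values distances, but do not assume the triangle inequality. The *violation* of a linear order $<$ on $X$ is
$$\gamma(<)=\max\{d(u,v)-d(x,y):\ x\le u<v\le y\}\ \ge 0 .$$
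An order with violation 0 is *compatible* with $d$, and $d$ is *Robinsonian* if it has a compatible order. The fitting problem asks for a Robinsonian dissimilarity $R$ minimizing $\|d-R\|_\infty$. Write $\mathrm{OPT}$ for the minimum.

**Previous results.** Chepoi, Fichet and Seston [1] proved that the problem is NP-hard. Chepoi and Seston [2] gave a factor 16 approximation running in time $O(n^6\log n)$. This is the guarantee quoted in later work, for example [4], and I know of no improvement on it.

**New results.** Running times count arithmetic operations and comparisons.

**Theorem 1.** There is a deterministic $O(n^5\log n)$-time algorithm that computes a Robinsonian $R$ with $\|d-R\|_\infty\le 3\,\mathrm{OPT}$. More generally, given a strict partial order $P$ on $X$, it computes a linear extension of $P$ whose violation is at most three times the minimum over all linear extensions of $P$.

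Call $d$ *min-connected* if the pairs of distinct elements at minimum distance form a connected graph on $X$. Shortest-path metrics of connected unweighted graphs are examples.

**Theorem 2.**

(a) For min-connected $d$, a Robinsonian $R$ with $\|d-R\|_\infty\le2\,\mathrm{OPT}$ can be computed in time $O(n^4\log n)$.

(b) Unless P = NP, no polynomial-time algorithm achieves a factor below 2, even for min-connected metrics with nonzero values in $\{2,3,4\}$.

Part (b) is a short consequence of a theorem of Golumbic, Kaplan and Shamir [5]. For general inputs, the gap between 2 and 3 remains open.

**Method and credit.** Like [2], we search over candidate errors and propagate forced order relations. Our forcing relation is analogous to Gallai's [3]. Guessing an end element, used for Theorem 2(a), follows the approach of [6] to line metrics.

The new ingredient is a decomposition. After guessing the order of one pair, we split $X$ into an ordered list of parts. Every large violation that could still occur across parts can be prevented inside *either of two different parts* (Lemma 8). The largest part therefore needs no new constraints. It remains solvable even if the guess was wrong, so we never backtrack from it. This makes the recursion polynomial.

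### Reduction to an ordering problem

The following fact is from [2].

**Lemma 3.** The least error of a dissimilarity compatible with a given order $<$ is $\gamma(<)/2$. An optimal one can be computed in time $O(n^2)$.

*Proof.* Let $\gamma=\gamma(<)$. A compatible $R$ with error $\varepsilon$ gives $\gamma\le2\varepsilon$. Conversely, for $x<y$ put $\hat d(x,y)=\max\{d(u,v):x\le u<v\le y\}$. Then $d\le\hat d\le d+\gamma$, so $R=\max(\hat d-\gamma/2,0)$ is compatible and has error at most $\gamma/2$. Dynamic programming over intervals computes $\hat d$, and hence $\gamma$ and $R$. ∎

Fix $\delta\ge0$. An *instance* $(S,P)$ consists of a nonempty set $S\subseteq X$ and a strict partial order $P$ on $S$. We regard orders as sets of ordered pairs. A *witness* is a linear order $<$ on $S$ that contains $P$ and satisfies
$$x\le u<v\le y\quad\Longrightarrow\quad d(u,v)\le d(x,y)+\delta. \tag{1}$$

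Sections 2–4 construct a procedure $\mathrm{Solve}(S,P)$ with the following guarantee.

> **(G)** In time $O(|S|^5)$, it either fails or returns a linear extension of $P$ with violation at most $3\delta$. It does not fail if a witness exists.

*Proof of Theorem 1 from (G).* The optimal violation $\gamma^*$ is one of the $O(n^4)$ nonnegative differences of two distances. Sort these values. Solve succeeds for every $\delta\ge\gamma^*$. Binary search finds a listed value $\delta$ at which Solve succeeds, such that either $\delta$ is the first value or Solve fails at the preceding value. In both cases $\delta\le\gamma^*$, so the returned order has violation at most $3\gamma^*$. For the fitting problem, take $P=\emptyset$ and apply Lemma 3. ∎

## 2. Forcing

Fix an instance $(S,P)$ and let $m=|S|$. Let $\sim$ be the equivalence relation on ordered pairs of distinct elements of $S$ generated by the rule
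$$a\ne b,\quad d(a,c)>d(a,b)+\delta\quad\Longrightarrow\quad (a,c)\sim(b,c)\ \text{ and }\ (c,a)\sim(c,b). \tag{2}$$
The hypothesis of (2) implies $c\notin\{a,b\}$. By (1), it also implies that $c$ does not lie between $a$ and $b$ in any witness. Hence a witness contains either all or none of each equivalence class.

A relation $Q$ on $S$ is *closed* if it is transitive and contains every pair equivalent to one of its pairs. Let $\mathrm{cl}(A)$ be the smallest closed relation containing $A$. A witness that contains $A$ also contains $\mathrm{cl}(A)$.

Write $aQb$ for $(a,b)\in Q$, and call $a,b$ *comparable* if $aQb$ or $bQa$. A pair of distinct elements of $Z\subseteq S$ is *settled in $Z$* if its elements can be named $u,v$ so that
$$uQv,\qquad\text{and every } z\in Z \text{ satisfies } uQz \text{ or } zQv .$$

**Lemma 4.** Let $Q$ be a closed strict partial order. Suppose $uQv$ and $\{u,v\}$ is settled in $Z$. If $x,y\in Z$ are distinct and $d(u,v)>d(x,y)+2\delta$, then $uQx$ or $yQv$.

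*Proof.* Suppose $uQx$ fails. Then $xQv$. If $d(x,v)>d(x,y)+\delta$, then $(x,v)\sim(y,v)$, so $yQv$. Otherwise $d(v,u)>d(v,x)+\delta$. This gives $(u,v)\sim(u,x)$ and hence $uQx$, a contradiction. ∎

Given a witness $<$ and a real number $D$, a *$D$-run* is a maximal interval of $<$ in which consecutive elements are at distance less than $D-2\delta$. Runs are used only in the analysis.

**Lemma 5.** Let $<$ be a witness, and let $u<v$ with $d(u,v)\ge D$.

(a) If $a\le u$ lies in the $D$-run of $u$, and $b\ge v$ lies in the $D$-run of $v$, then $(a,b)\sim(u,v)$.

(b) If $u,v$ lie in the same $D$-run $I$, then $(u,v)\sim(\min I,\max I)$. Moreover, every $z\in I$ satisfies $(u,z)\sim(u,v)$ or $(z,v)\sim(u,v)$.

*Proof.* (a) Move the endpoints of $(u,v)$ outwards, one position at a time, until they reach $(a,b)$. By (1), every intermediate pair has distance at least $D-\delta$. Each step replaces an endpoint by an element at distance less than $D-2\delta$ from it. So (2) applies at every step.

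(b) The first assertion follows from (a), and so does the second when $z\le u$ or $z\ge v$. For $u<z<v$, use induction along $<$.

- If $d(z,v)<D-\delta$, then (2) gives $(u,z)\sim(u,v)$.
- If $d(u,z)<D-\delta$, then (2) gives $(z,v)\sim(u,v)$.
- Otherwise, let $z'$ be the predecessor of $z$. Both $d(z,u)$ and $d(z,v)$ exceed $d(z,z')+\delta$. Thus $z'\ne u$, $(u,z)\sim(u,z')$ and $(z,v)\sim(z',v)$. Apply the induction hypothesis to $z'$. ∎

## 3. The decomposition

Let $Q$ be a closed strict partial order on $S$. For $Z\subseteq S$, let $\Delta(Z)$ be the largest distance of a pair of distinct elements of $Z$ that is not settled in $Z$. Put $\Delta(Z)=-\infty$ if there is no such pair. A settled pair stays settled in any subset containing it, so
$$Z\subseteq Y\quad\Longrightarrow\quad\Delta(Z)\le\Delta(Y). \tag{3}$$
Let $H(Z)$ be the digraph on $Z$ with an arc $p\to q$, for $p\ne q$, whenever
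$$pQq\qquad\text{or}\qquad d(p,q)<\Delta(Z)-3\delta .$$

Start with the one-term list $(S)$. While the list has a member $Z$ for which $H(Z)$ is not strongly connected, replace $Z$ by the strong components of $H(Z)$ in a topological order. The final list $(Z_1,\dots,Z_k)$ is the *decomposition*, and its members are the *parts*. Let $i(z)$ be the index of the part containing $z$. A part is *nontrivial* if it has at least two elements.

The decomposition has three properties.

- **(D1)** If $pQq$, then $i(p)\le i(q)$.
- **(D2)** For each part $Z$, the digraph $H(Z)$ is strongly connected. As $Q$ is acyclic, $\Delta(Z)$ is finite when $Z$ is nontrivial.
- **(D3)** If $i(x)<i(y)$, there is a set $Y\supseteq Z_{i(x)}\cup\dots\cup Z_{i(y)}$ with $\Delta(Y)\le d(x,y)+3\delta$.

The first two are immediate. For (D3), let $Y$ be the set whose splitting separated $x$ from $y$. It is a union of consecutive parts. If $d(x,y)<\Delta(Y)-3\delta$, then $x$ and $y$ would have been in the same strong component of $H(Y)$.

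We need three more definitions.

- A pair of elements of a nontrivial part $Z$ is *long* if its distance is at least $\Delta(Z)$. Every nontrivial part has a long pair.
- The decomposition is *clean* if no long pair of any nontrivial part is comparable.
- A *polarizer* of a nontrivial part $Z$ is a triple $(u,x,v)$ with $u,x\in Z$ and $v\in S\setminus Z$, such that $u,v$ are comparable and
$$d(u,v)\ge\Delta(Z),\qquad d(u,v)>d(x,v)+2\delta .$$

The next lemma shows that a polarizer reveals the order of the long pairs of its part.

**Lemma 6.** Suppose a witness $<$ contains $Q$. Let $Z$ be a nontrivial part and $D=\Delta(Z)$.

(a) $Z$ lies in a single $D$-run $I$, and no two elements of $I$ at distance at least $D$ are comparable. In particular, the decomposition is clean.

(b) Let $(u,x,v)$ be a polarizer of $Z$, and let $a<b$ be a long pair of $Z$. If $uQv$, then $d(a,v)>d(b,v)$. If $vQu$, then $d(a,v)<d(b,v)$.

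*Proof.* (a) Let $p<p'$ be consecutive in $S$, with $\min Z\le p<p'\le\max Z$. By strong connectivity, $H(Z)$ has an arc $z'\to z$ with $z\le p<p'\le z'$. This arc is not in $Q$, because $Q$ is contained in $<$. Hence $d(z,z')<D-3\delta$, and (1) gives $d(p,p')<D-2\delta$. So $Z$ lies in one $D$-run $I$.

Choose a pair $a<b$ in $Z$ at distance $D$ that is not settled in $Z$. Suppose some pair in $I$ at distance at least $D$ is comparable. By the first assertion of Lemma 5(b), $Q$ contains $(\min I,\max I)$, and therefore $(a,b)$. By the second assertion, $\{a,b\}$ is then settled in $Z$, a contradiction.

(b) The two cases are exchanged by reversing all orders, so assume $uQv$. By (a), $v\notin I$, so $v$ comes after all of $I$. Also $u<x$, since otherwise (1) would give $d(u,v)\le d(x,v)+\delta$.

For all $p,q\in I$ with $p\le u$ and $q\ge x$, condition (1) and the definition of a polarizer give
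$$d(p,v)\ \ge\ d(u,v)-\delta\ >\ d(x,v)+\delta\ \ge\ d(q,v). \tag{4}$$
By (2) and (4), we have $(u,q)\sim(u,v)$ and $(p,x)\sim(p,v)$. By Lemma 5(a), $(p,v)\sim(u,v)$. Therefore $uQq$ and $pQx$ for all such $p,q$.

If $u\le a$, take $q=\max(x,b)$. Lemma 5(a) gives $(u,q)\sim(a,b)$, so $aQb$, contradicting (a). If $b\le x$, take $p=\min(u,a)$. Then $(p,x)\sim(a,b)$, which gives the same contradiction.

Hence $a<u$ and $x<b$. Now apply (4) with $p=a$ and $q=b$. ∎

We use this to eliminate polarizers.

**Procedure Refine$(A)$.** Set $Q=\mathrm{cl}(A)$. Perform the following round at most $m$ times, and reject if no round returns.

1. If $Q$ is not a strict partial order, reject.
2. Compute the decomposition afresh from the list $(S)$. If it is not clean, reject.
3. If no part has a polarizer, return $Q$ and the decomposition.
4. Take a polarizer $(u,x,v)$ of a part $Z$, and a long pair $\{a,b\}$ of $Z$, named so that $d(a,v)\ge d(b,v)$. Add $(a,b)$ to $Q$ if $uQv$, and add $(b,a)$ if $vQu$. Replace $Q$ by its closure.

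**Lemma 7.** Refine runs in time $O(m^4)$. If a witness $<$ contains $A$, then Refine$(A)$ does not reject, and $<$ contains the returned relation $Q$.

*Proof.* By Lemma 6(b), step 4 preserves the containment of $Q$ in $<$. So step 1 never rejects, and by Lemma 6(a) neither does step 2.

Consider an execution of step 4, and let $I$ be the $\Delta(Z)$-run containing $Z$. The added pair was not in $Q$, and by Lemma 5(b) it is equivalent to $(\min I,\max I)$. Thus $(\min I,\max I)$ enters $Q$ in this round. Different executions therefore have different sets $I$.

The partition into $D$-runs coarsens as $D$ grows, so the runs for all values of $D$ form a laminar family. Such a family has at most $m-1$ members of size at least two. Hence one of the first $m$ rounds returns.

It remains to implement a round in time $O(m^3)$, whether or not a witness exists.

- *Closure.* Use a worklist. Each ordered pair is inserted at most once. Its consequences under transitivity and (2) are found by scanning a third element.
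- *Settled pairs.* For each pair $uQv$ lying in a current member of the list, count the elements $z$ of that member satisfying neither $uQz$ nor $zQv$. When the member splits and $u,v$ stay together, update the count by scanning the elements separated from them. Each triple is examined $O(1)$ times.
- *Decomposition.* At most $2m-1$ sets are examined. Given the counts, each takes time $O(m^2)$.
- *Cleanness and polarizers.* Scan all pairs and triples. ∎

A *conflict* is a quadruple $(x,u,v,y)$ of elements of $S$ with $x\ne y$ and $d(u,v)>d(x,y)+3\delta$. A linear order $\prec$ *realizes* it if $x\preceq u\prec v\preceq y$. An order has violation at most $3\delta$ exactly when it realizes no conflict. A conflict is *crossing* if
$$i(x)\le i(u)\le i(v)\le i(y)\qquad\text{and}\qquad i(x)<i(y).$$

The next lemma is the key property. It does not assume that any witness contains $Q$.

**Lemma 8.** Suppose Refine returns $Q$ and a decomposition. Then every crossing conflict $(x,u,v,y)$ satisfies
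$$uQx,\qquad yQv,\qquad i(x)=i(u)<i(v)=i(y).$$

*Proof.* Put $\tau=d(x,y)$ and take $Y$ from (D3). By (3), every part $Z\subseteq Y$ satisfies
$$\Delta(Z)\le\Delta(Y)\le\tau+3\delta<d(u,v). \tag{5}$$
So $\{u,v\}$ is settled in $Y$, and in particular it is comparable. Since the decomposition is clean, (5) shows that $u$ and $v$ lie in different parts. Thus $i(u)<i(v)$, and $uQv$ by (D1).

Lemma 4 gives $uQx$ or $yQv$. These cases are exchanged by reversing $Q$, the list of parts and the quadruple. So assume $uQx$. By (D1), $u$ and $x$ lie in the same nontrivial part $Z$, and $v\notin Z$.

No triple $(u,z,v)$ with $z\in Z$ is a polarizer. Together with (5), this gives
$$d(z,v)\ge d(u,v)-2\delta>\tau+\delta\qquad\text{for all }z\in Z. \tag{6}$$

We claim that if $p\to q$ is an arc of $H(Z)$ and $qQv$, then $pQv$. If $pQq$, this is transitivity. Otherwise $d(q,p)<\Delta(Z)-3\delta\le\tau$, so (6) and (2) give $(q,v)\sim(p,v)$. This proves the claim.

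By (D2), $H(Z)$ contains a path from $x$ to $u$. Starting from $uQv$ and applying the claim backwards along this path, we obtain $xQv$.

Finally, (6) gives $d(x,v)>d(x,y)+\delta$, so $(x,v)\sim(y,v)$ and $yQv$. By (D1), $i(y)=i(v)$. ∎

## 4. The algorithm

**Procedure Solve$(S,P)$.**

1. If $|S|=1$, return the trivial order.
2. Choose distinct $a,b\in S$ at maximum distance. Run Refine on $P\cup\{(a,b)\}$ and on $P\cup\{(b,a)\}$. Call each returned result an *outcome*. In each outcome, call one largest part *heavy* and all other parts *light*.
3. Process the outcomes in order of nonincreasing size of the heavy part. For an outcome with relation $Q$ and heavy part $Z^*$:
   - Call Solve$(Z,Q|_Z)$ for every light part $Z$. If one of these calls fails, move to the next outcome.
   - Otherwise call Solve$(Z^*,P|_{Z^*})$. If this call fails, fail immediately. If it succeeds, return the concatenation of the orders of the parts, in the order of the decomposition.
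4. If no outcome remains, fail.

Note that the heavy part receives only $P$, whereas the light parts receive $Q$. We now prove (G) by induction on $m=|S|$.

**Termination.** Every outcome has at least two parts. Otherwise $S$ would be the only part, and $\{a,b\}$ would be both long and comparable, contradicting cleanness. So all recursive calls are on smaller sets.

**A returned order is correct.** Let $\prec$ be the returned order. Since $P\subseteq Q$, the order $\prec$ respects $P$ between parts by (D1), and within parts by induction.

Suppose $\prec$ realizes a conflict $(x,u,v,y)$. If $x,y$ lie in the same part, then so do $u,v$, contrary to the induction hypothesis. Hence the conflict is crossing.

By Lemma 8, $uQx$ holds inside one part and $yQv$ holds inside a different part. At least one of these two parts is light, and its order respects $Q$. Therefore $u\prec x$ or $y\prec v$. Either relation contradicts $x\preceq u\prec v\preceq y$. So $\gamma(\prec)\le3\delta$.

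**Solve succeeds if a witness exists.** Let $<$ be a witness. Its restriction to any nonempty $Z\subseteq S$ is a witness for $(Z,P|_Z)$. By induction, a call on a heavy part therefore succeeds, whichever outcome it belongs to.

The witness contains $(a,b)$ or $(b,a)$. By Lemma 7, the corresponding run of Refine gives an outcome whose relation $Q$ is contained in $<$. All light instances of this outcome have witnesses, so their calls succeed. Hence Solve returns an order at this outcome or at an earlier one.

**Running time.** Let $m_1,\dots,m_r$ be the sizes of the recursive calls made directly by Solve$(S,P)$. We claim that
$$\sum_j m_j^2\le m^2. \tag{7}$$
If at most one outcome is processed, the calls are on disjoint sets and (7) is clear.

Otherwise, let $h_1\ge h_2$ be the sizes of the two heavy parts. In the first outcome only light parts were called, and they contribute at most $h_1(m-h_1)$. The second outcome contributes at most $h_2m\le h_1m$. The total is at most $2h_1m-h_1^2\le m^2$, proving (7).

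By Lemma 7, the work outside the recursive calls is at most $Cm^4$ for a constant $C$. Each $m_j$ is at most $m-1$. By induction, the total work is at most
$$Cm^4+C\sum_jm_j^5\ \le\ Cm^4+C(m-1)^3m^2\ \le\ Cm^5 .$$

This proves (G) and completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

### (a) The algorithm

Let $\mu$ be the minimum distance between distinct elements, and let $G$ be the connected graph of pairs at distance $\mu$.

Given $\delta$, try every $e\in X$. Compute $Q=\mathrm{cl}\{(z,e):z\ne e\}$. If $Q$ is a strict partial order, take any linear extension, and accept it if its violation is at most $2\delta$. This takes time $O(n^4)$ in total.

We show that an order is accepted whenever $(X,\emptyset)$ has a witness $<$. The binary search of Section 1 and Lemma 3 then prove (a).

Let $e$ be the last element of $<$, so that $Q$ is contained in $<$. We claim that every pair $u<v$ with $d(u,v)>\mu+2\delta$ is settled in $X$.

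First we show $uQv$. This is clear if $v=e$. Otherwise take a path $e=p_0,p_1,\dots$ to $v$ in $G$, and let $p_k$ be its first vertex with $p_k\le v$. For $j<k$, condition (1) gives $d(u,p_j)\ge d(u,v)-\delta>\mu+\delta$. Thus (2) gives
$$(u,e)=(u,p_0)\sim\dots\sim(u,p_{k-1}).$$
Since $p_k\le v<p_{k-1}$, we also have $d(v,p_{k-1})\le\mu+\delta<d(u,v)-\delta$. Hence $(u,p_{k-1})\sim(u,v)$, and $uQv$.

Next let $F$ be the set of elements $z$ satisfying neither $uQz$ nor $zQv$. It contains neither $u$ nor $v$. If $z\in F$, then both $d(z,u)$ and $d(z,v)$ are at least $d(u,v)-\delta>\mu+\delta$, since otherwise (2) would give $zQv$ or $uQz$.

Consequently, every neighbour $z'$ of $z$ in $G$ satisfies $(u,z')\sim(u,z)$ and $(z',v)\sim(z,v)$, and so belongs to $F$. As $G$ is connected and $u\notin F$, the set $F$ is empty. This proves the claim.

Now suppose a linear extension $\prec$ of $Q$ has $x\preceq u\prec v\preceq y$ with $d(u,v)>d(x,y)+2\delta$. Since $d(x,y)\ge\mu$, the pair $\{u,v\}$ is settled, and $uQv$. Lemma 4 gives $u\prec x$ or $y\prec v$, a contradiction. So every linear extension of $Q$ is accepted. ∎

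### (b) The lower bound

We use two published facts.

- The *unit interval sandwich problem* is NP-complete [5]. Given edge sets $E_1\subseteq E_2$ on $X$, it asks whether some unit interval graph $(X,E)$ satisfies $E_1\subseteq E\subseteq E_2$.
- A graph $(X,E)$ is a unit interval graph if and only if it has a vertex order in which $x\le u<v\le y$ and $xy\in E$ imply $uv\in E$ [7].

Unit interval graphs are closed under induced subgraphs and disjoint unions. A sandwich instance can therefore be decided separately on each component of $(X,E_1)$. So it suffices to decide instances in which this graph is connected and $|X|\ge2$.

For distinct elements, put $d=2$ on $E_1$, $d=3$ on $E_2\setminus E_1$, and $d=4$ elsewhere. This is a min-connected metric.

An order has violation at most 1 exactly when every pair nested in an edge of $E_1$ belongs to $E_2$. Otherwise its violation is 2. By the second fact, the pairs nested in edges of $E_1$ form a unit interval graph containing $E_1$. So an order of violation at most 1 yields a sandwich graph. Conversely, the second fact gives such an order for every sandwich graph.

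By Lemma 3, $\mathrm{OPT}\le1/2$ on yes-instances and $\mathrm{OPT}=1$ on no-instances. An algorithm with factor below 2 would return error less than 1 exactly on the yes-instances, and would thus decide the sandwich problem. ∎
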